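# One isotropic illumination determines the attenuation in ultrasound modulated optical tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Zhong showed that the internal functional $H$ of ultrasound modulated optical tomography, for an isotropic illumination depending on $\delta$, determines an $\alpha$-Hölder absorption coefficient up to an error $O(\delta^\alpha)$. They assumed that the scattering is known and that the absorption is known near the boundary. We prove that one fixed illumination determines the attenuation exactly and with Hölder stability, without either assumption. The illumination can be taken arbitrarily close to a constant in $C^\beta$ whenever $2\beta<\alpha$. This threshold is sharp: if $2\beta\ge\alpha$, uniqueness fails for every positive $C^\beta$ illumination. We also construct one integrable illumination that gives a global bi-Lipschitz estimate for a merely continuous unknown in a bounded measurable background.

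## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain with $C^2$ boundary and positive principal curvatures. Let $\mathbf n$ be its outer normal. Let $S$ be the unit sphere, with normalized measure $dv$.

A *medium* is a triple $(\sigma,\sigma_s,p)$ of bounded Borel functions with $0\le\sigma_s\le\sigma$ on $\Omega$, $p\ge0$ on $[-1,1]$, and $\int_Sp(v\cdot v')\,dv'=1$. Put
$$KF(x,v)=\sigma_s(x)\int_Sp(v\cdot v')F(x,v')\,dv'.$$
An isotropic illumination $g$ on $\partial\Omega$ produces the photon density $u$ that solves
$$v\cdot\nabla u+\sigma u=Ku\ \text{ in }\Omega\times S,\qquad u(y,v)=g(y)\ \text{ for }y\in\partial\Omega,\ v\cdot\mathbf n(y)<0.$$
Li, Yang and Zhong [1] showed that angularly averaged boundary measurements under ultrasound modulation yield the internal functional
$$H(x)=\int_S(Ku-\sigma u)(x,v)\,u(x,-v)\,dv .$$

The problem is to recover $\sigma$ from this one function. In fluorescence imaging $\sigma=\sigma_a+\sigma_s+\sigma_f$, where the background $\sigma_a,\sigma_s$ is known and the fluorophore absorption $\sigma_f$ is sought.

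### 1.2 Previous results

To our knowledge, the best results for this problem are those of [1]. In its main theorem, $\Omega$ is the unit ball, $\sigma_a,\sigma_s,p$ are known, and $\sigma_f$ is $\alpha$-Hölder and known near $\partial\Omega$. For each small $\delta$ there is then an illumination for which $H$ determines $\sigma_f$ up to an error $O(\delta^\alpha)$ [1, Theorem 4.8]. The illumination depends on $\delta$, and its height tends to infinity as $\delta\to0$. The accompanying estimate [1, Theorem 4.9] is
$$\|\sigma_{f,1}-\sigma_{f,2}\|_\infty\le C\big(\delta^\alpha+\|H_1/H_2-1\|_\infty\big),\tag{1}$$
where the last norm is taken over an interior subdomain. Exact uniqueness is proved in [1] only for the linearized problem in a thin, weakly scattering medium. Nonuniqueness for $g\equiv1$ is observed there numerically.

More is known when the angle can be controlled. Chung and Schotland [2] recover the attenuation and the scattering kernel from collimated sources and angularly resolved measurements, with an error that vanishes with the beam aperture. Chung, Lai and Li [3] quantify this error in the diffusive scaling. Chung, Hoskins and Schotland [4] use one collimated source and angularly resolved measurements in a different, multi-frequency model. These results do not apply to isotropic illumination.

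### 1.3 New results

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. For $0<\alpha<1$ we use the interior Hölder space $C^\alpha_*$, defined by
$$t(x,x')=\frac{|x-x'|}{\min(\rho(x),\rho(x'))},\qquad [f]_\alpha=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{t(x,x')^\alpha},\qquad\|f\|_\alpha=\|f\|_\infty+[f]_\alpha .$$
It contains $C^\alpha(\overline\Omega)$. Let $\mathcal M(M)$ be the set of media with $M^{-1}\le\sigma\le M$ and $p\le M$. Let $\mathcal M_\alpha(M)$ be the subset on which $[\sigma]_\alpha$, $[\sigma_s]_\alpha$ and $\|p\|_{C^\alpha}$ are at most $M$. When two media are compared, their scattering coefficients and phase functions may differ unless we say otherwise.

**Theorem 1 (exact uniqueness and stability).** Let $0<2\beta<\alpha<1$, let $g_0$ be a positive Lipschitz function on $\partial\Omega$, and let $\varepsilon_0>0$. There are a positive $g\in C^\beta(\partial\Omega)$ with $\|g-g_0\|_{C^\beta}<\varepsilon_0$ and an exponent $\theta=\theta(d,\alpha,\beta)>0$ with the following property. For every $M$ there is $C$ such that any two media in $\mathcal M_\alpha(M)$ satisfy
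$$\sup_\Omega\rho^\alpha|\sigma_1-\sigma_2|\le C\|H_1-H_2\|_\infty^{\theta}.$$
If also $\|\sigma_1-\sigma_2\|_{C^\alpha(\overline\Omega)}\le M$, then $\|\sigma_1-\sigma_2\|_\infty\le C\|H_1-H_2\|_\infty^{\theta/2}$.

The illumination depends neither on the medium nor on $M$. The reconstruction is explicit, by formulas (7) and (9) below.

**Theorem 2 (sharpness).** Let $0<\alpha<1$, let $g\in C^{\alpha/2}(\partial\Omega)$ be positive, and let $p\in C^\alpha$ be a phase function. There is $\kappa>0$ such that the following holds for every background $\sigma_a,\sigma_s\ge0$ with $\|\sigma_a\|_\alpha+\|\sigma_s\|_\alpha\le\kappa$. There are coefficients $\sigma_{f,1}>\sigma_{f,2}\ge\kappa$ in $C_*^\alpha$ that give the same $H$.

Thus **a positive $C^\beta$ illumination that determines $\sigma$ among all $C_*^\alpha$ media exists if and only if $\alpha>2\beta$.** In particular, no smooth positive illumination gives global uniqueness.

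Theorem 1 requires a Hölder background. The next theorem does not, and it covers every medium allowed in [1, Theorem 4.8].

**Theorem 3 (continuous unknown, rough background).** There are an illumination $g\ge1$ in $\bigcap_{1\le q<2}L^q(\partial\Omega)$ and a weight $W\ge1$ in $L^1(\Omega)$, both depending only on $\Omega$, such that the following hold on $\mathcal M(M)$ with $C=C(\Omega,M)$.

1. $|H|\le CW$.
2. If $\sigma_1-\sigma_2$ is continuous in $\Omega$, then $\|\sigma_1-\sigma_2\|_\infty\le C\|(H_1-H_2)/W\|_{L^\infty}$.
3. If the two media have the same $\sigma_s$ and $p$, then $\|(H_1-H_2)/W\|_{L^\infty}\le C\|\sigma_1-\sigma_2\|_\infty$.

Parts 1 and 2 give $\|\sigma_1-\sigma_2\|_\infty\le C\|H_1/H_2-1\|_{L^\infty}$, which is (1) without the term $\delta^\alpha$. The illumination in Theorem 3 cannot be bounded (Remark 2).

**Scope.** The exponent $\theta$ is small and has not been optimized. The constants grow with the optical thickness. The two coefficients in Theorem 2 differ near the boundary, and their regularity is measured in $C^\alpha_*$. We add nothing to the second step of [1], which recovers the quantum efficiency once $\sigma_f$ is known.

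### 1.4 Method and credit

We split $H$ into a ballistic part and a scattered part, in the manner of Choulli and Stefanov [5]. As in [1, 2], the ballistic part contains $\sigma(x)$ times the attenuation along a chord through $x$. Taking ratios along a chord comes from [1], and Lemma 4 adapts the skeleton of chords used there. Packing infinitely many inputs into one series is known for time-dependent problems; see [6]. Here the inputs cannot be separated in time, and $H$ is quadratic in $g$.

The new step is to separate the two parts of $H$ by regularity instead of size. The scattered part is in $C_*^\alpha$ for every bounded $g$. The ballistic part correlates the values of $g$ at opposite ends of the chords through $x$. A faint, fine pattern can be made correlated at one point and anticorrelated at a very close point. The difference of $H$ at these two points then isolates the ballistic signal.

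## 2. Geometry and the ballistic decomposition

Let $D=\operatorname{diam}\Omega$. For $x\in\overline\Omega$ put
$$\tau(x,v)=\max\{\xi\ge0:x+\xi v\in\overline\Omega\},\qquad b(x,v)=x+\tau(x,v)v,\qquad\omega(x,y)=\frac{y-x}{|y-x|}.$$
For $F$ on $\Omega\times S$ write $\check F(x,v)=F(x,-v)$ and $\langle F\rangle(x)=\int_SF(x,v)\,dv$. We call $F$ *even* if $\check F=F$. For $f$ on $\partial\Omega$ write $f^\sharp=f\circ b$. The chord through $x$ in direction $v$ has length $L=\tau+\check\tau$, and $X\sigma(x,v)$ denotes the integral of $\sigma$ over this chord.

The function $\rho$ is concave on $\overline\Omega$. By Blaschke's rolling theorems there are $r_0,r_1>0$ such that, at each boundary point, $\Omega$ contains a tangent ball of radius $r_0$ and lies in a tangent ball of radius $r_1$. With $c_0=1/(2r_1)$ this gives
$$\rho(z)\ge c_0|z-y|\,|z-y'|\qquad(y,y'\in\overline\Omega,\ z\in[y,y']).\tag{2}$$
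Indeed, let $o$ be the center of the outer ball at a boundary point nearest to $z$. Then $\rho(z)\ge r_1-|z-o|\ge c_0(r_1^2-|z-o|^2)$, and (2) follows from the intersecting chords theorem.

For $x\in\Omega$, the substitution $v=\omega(x,y)$ gives
$$\langle F\rangle(x)=\int_{\partial\Omega}F(x,\omega(x,y))P(x,y)\,dy,\qquad P(x,y)=\frac{\mathbf n(y)\cdot(y-x)}{|S|\,|y-x|^d},$$
where $|S|$ is the area of the sphere.

**Lemma 1.** Let $x,x'\in\Omega$, $t=t(x,x')$, $y,y'\in\partial\Omega$, $z\in\overline\Omega$ and $v,v'\in S$.

(a) $|\omega(x,y)-\omega(x',y)|\le2t$ and $|\omega(x,y)-\omega(x,y')|\le2|y-y'|/\rho(x)$.

(b) $|\tau(z,v)-\tau(z,v')|\le|v-v'|/c_0$ and $|b(x,v)-b(x',v')|\le C(t+|v-v'|)$.

(c) If $0<\xi<\ell:=\min(\tau(z,v),\tau(z,v'))$, then $t(z+\xi v,z+\xi v')\le\dfrac{|v-v'|}{c_0(\ell-\xi)}$.

(d) $\int_{\partial\Omega}|P(x,y)-P(x',y)|\,dy\le(d+1)t$.

(e) The part of any chord lying in $\{\rho\le h\}$ has length at most $2\sqrt{h/c_0}$. For each $x$ there is a direction $v_x$ with $L(x,v_x)\le2\sqrt{\rho(x)/c_0}$.

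*Proof.* (a) Use $\big|A/|A|-B/|B|\big|\le2|A-B|/|A|$.

(b) If $\tau(z,v')<\xi<\tau(z,v)$, then $z+\xi v'\notin\overline\Omega$. By (2),
$$\xi|v-v'|\ge\rho(z+\xi v)\ge c_0\xi(\tau(z,v)-\xi).$$
Letting $\xi\downarrow\tau(z,v')$ gives the first bound. The second follows from the first, from (a), and from $b(x,v)=b(x',\omega(x',b(x,v)))$.

(c) By (2), both points have $\rho\ge c_0\xi(\ell-\xi)$.

(d) Since $|y-x|\ge\mathbf n(y)\cdot(y-x)\ge\rho(x)$, we have $|\nabla_xP|\le(d+1)P/\rho(x)$. Integrate along $[x,x']$, using $\int P\,dy=1$ and the concavity of $\rho$.

(e) By (2), a point of a chord with $\rho\le h$ is within $\sqrt{h/c_0}$ of one end. Take $v_x$ parallel to the tangent plane at a boundary point nearest to $x$. Then $\rho\le\rho(x)$ on the whole chord. ∎

Put $U=\check u$ and $a(x,v)=\exp\big(-\int_0^{\tau(x,v)}\sigma(x+\xi v)\,d\xi\big)$. The integral form of the transport equation is $U=ag^\sharp+TU$, where
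$$TF(x,v)=\int_0^{\tau(x,v)}e^{-\int_0^\xi\sigma(x+\xi'v)\,d\xi'}\,KF(x+\xi v,v)\,d\xi .$$
Since $\sigma_s\le\sigma$, the operator $T$ has norm at most $q_0=1-e^{-D\|\sigma\|_\infty}<1$ on bounded functions. The solution is $U=\sum_{k\ge0}T^k(ag^\sharp)$.

Define
$$V=TU,\qquad Q=KU,\qquad m=\sigma a\check a=\sigma e^{-X\sigma}.$$
For even $\mu$, define the symmetric bilinear map
$$B_\mu(f_1,f_2)(x)=\int_S\mu(x,v)\,f_1(b(x,v))\,f_2(b(x,-v))\,dv .$$
Substituting $U=ag^\sharp+V$ into $H=\langle U\check Q\rangle-\sigma\langle U\check U\rangle$ gives
$$H=-B_m(g,g)+R,\qquad R=\langle U\check Q\rangle-\sigma\big\langle(2ag^\sharp+V)\check V\big\rangle.\tag{3}$$

## 3. Regularity of the two parts

We use two algebra norms for functions on $\Omega\times S$:
$$\|F\|_Y=\sup|F|+[F]_Y,\qquad[F]_Y=\sup_{y\in\partial\Omega}\big[F(\cdot,\omega(\cdot,y))\big]_\alpha,$$
$$\|F\|_Z=\sup|F|+\sup\frac{|F(x,v)-F(x',v')|}{(t(x,x')+|v-v'|)^\alpha}.$$
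The first norm compares only rays that end at the same boundary point, so it does not see the roughness of the illumination. The second is invariant under $F\mapsto\check F$.

Let $[F]_S$ be the supremum over $x$ of the $\alpha$-Hölder seminorm of $F(x,\cdot)$. Lemma 1(a) gives
$$\|F\|_Y\le C\|F\|_Z,\qquad\|F\|_Z\le C(\|F\|_Y+[F]_S).\tag{4}$$
For the second bound, pass from $(x,v)$ to $(x',v')$ through $(x',\omega(x',b(x,v)))$. The definitions and Lemma 1(b),(d) give
$$\|f^\sharp\|_Y=\sup|f|,\qquad\|f^\sharp\|_Z\le C\|f\|_{C^\alpha},\qquad\|\langle F\rangle\|_\alpha\le C\|F\|_Y.\tag{5}$$

**Lemma 2.** Suppose that a medium satisfies $\|\sigma\|_\alpha,\|\sigma_s\|_\alpha,\|p\|_{C^\alpha}\le M$, and that $g$ is bounded. Then, with $C=C(\Omega,\alpha,M)$,
$$\|a\|_Z+\|m\|_Z\le C,\qquad\|R\|_\alpha\le C\|\sigma_s\|_\alpha\|g\|_\infty^2 .$$

*Proof.* Normalize $\sup|g|=1$. In Hölder estimates for bounded functions it suffices to consider $t=t(x,x')\le1$.

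*Step 1: $a$ and $U$ are bounded in $Y$.* Fix $y\in\partial\Omega$. For $0\le\xi<1$ put $z_\xi=(1-\xi)x+\xi y$ and $z'_\xi=(1-\xi)x'+\xi y$. Concavity gives $\rho(z_\xi)\ge(1-\xi)\rho(x)$, and likewise for $z'_\xi$. Hence $t(z_\xi,z'_\xi)\le t$. Also $\big||x-y|-|x'-y|\big|\le Dt$. Therefore
$$E_\xi(x)=\exp\Big(-|x-y|\int_0^\xi\sigma(z_{\xi'})\,d\xi'\Big)$$
satisfies $\|E_\xi\|_\alpha\le C$ for $0\le\xi\le1$. The case $\xi=1$ gives $\|a\|_Y\le C$.

Next,
$$TF(x,\omega(x,y))=\int_0^1\!\int_{\partial\Omega}k_x(\xi,y')\,F(z_\xi,\omega(z_\xi,y'))\,dy'\,d\xi,$$
where
$$k_x(\xi,y')=|x-y|\,E_\xi(x)\,\sigma_s(z_\xi)\,p\big(\omega(x,y)\cdot\omega(z_\xi,y')\big)P(z_\xi,y').$$
This kernel is nonnegative and has mass at most $q_0$. When $x$ is replaced by $x'$, each factor other than $P$ changes by at most $Ct^\alpha$. With Lemma 1(d), this gives $\|k_x-k_{x'}\|_{L^1}\le Ct^\alpha$. Thus
$$[TF]_Y\le q_0[F]_Y+C\sup|F| .$$
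Iterating, $\|T^k\|_{Y\to Y}\le q_0^k+Ckq_0^{k-1}$. Summing the series gives $\|U\|_Y\le C\|ag^\sharp\|_Y\le C$.

*Step 2: $Q$ is bounded in $Z$.* For fixed $v$, the function $(x,v')\mapsto p(v\cdot v')$ is bounded in $Z$. So (4) and (5) give $\|Q(\cdot,v)\|_\alpha\le C\|\sigma_s\|_\alpha$. Since $p\in C^\alpha$, also $[Q]_S\le C\|\sigma_s\|_\infty$. Hence $\|Q\|_Z\le C\|\sigma_s\|_\alpha$.

*Step 3: $a$ and $V$ are bounded in $Z$.* We have
$$V(x,\omega(x,y))=|x-y|\int_0^1E_\xi(x)\,Q(z_\xi,\omega(z_\xi,y))\,d\xi,$$
so $\|V\|_Y\le C\|Q\|_Y$. Now fix $x$ and let $\ell=\min(\tau(x,v),\tau(x,v'))$. By Lemma 1(c), and because $\alpha<1$, every $F\in Z$ satisfies
$$\int_0^\ell|F(x+\xi v,v)-F(x+\xi v',v')|\,d\xi\le C\|F\|_Z|v-v'|^\alpha .$$
The remaining part of the longer ray has length at most $|v-v'|/c_0$. Applying these two facts to $F=\sigma$ and $F=Q$ gives $[a]_S\le C$ and $[V]_S\le C\|Q\|_Z$. By (4), $\|a\|_Z\le C$ and $\|V\|_Z\le C\|\sigma_s\|_\alpha$.

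It follows that $\|m\|_Z\le C$ and $\|\check Q\|_Y+\|\check V\|_Y\le C\|\sigma_s\|_\alpha$. Now (3) and (5) give the bound on $R$. ∎

**Lemma 3.** For even $\mu\in Y$, with $C=C(\Omega,\alpha)$:

(i) $\|B_\mu(f_1,f_2)\|_\alpha\le C\|\mu\|_Y\|f_1\|_\infty\|f_2\|_{C^\alpha}$.

(ii) $\|B_\mu(f,f)\|_\alpha\le C\|\mu\|_Y\|f\|_{C^{\alpha/2}}^2$.

*Proof.* Part (i) follows from (4) and (5).

For (ii), normalize both norms to be $1$. Extend $f$ to $\mathbb R^d$ and mollify at the scales $2^{-j}$. This gives $f=\sum_{j\ge0}f_j$ with
$$\|f_j\|_\infty\le C2^{-j\alpha/2},\qquad\operatorname{Lip}f_j\le C2^{j-j\alpha/2}.$$
For $i\ge j$ write
$$B_\mu(f_i,f_j)(x)=\int_{\partial\Omega}\mu(x,\omega(x,y))\,f_i(y)\,f_j\big(b(x,-\omega(x,y))\big)P(x,y)\,dy .$$
By Lemma 1(a),(b),(d), the values at $x$ and $x'$ differ by at most
$$C2^{-(i+j)\alpha/2}\big(t^\alpha+\min(1,2^jt)\big).$$
By symmetry of $B_\mu$, the sum over all $i,j$ is at most $C\sum_j2^{-j\alpha}\big(t^\alpha+\min(1,2^jt)\big)\le Ct^\alpha$. ∎

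## 4. Proof of Theorem 1

In Lemmas 4 and 5, the constants and the smallness of $\delta$ depend only on $\Omega$.

### 4.1 Chords in general position

**Lemma 4.** For small $\delta$ there are $N\le\delta^{-2d}$ pairs $(x_j,v_j)\in\Omega\times S$ with $\rho(x_j)\ge\delta$ such that:

(i) If $\rho(x)\ge2\delta$ and $v\in S$, then $|x-x_j|\le2\delta$ and $|v-v_j|\le2\delta$ for some $j$.

(ii) The $2N$ endpoints $y_j^\pm=b(x_j,\pm v_j)$ have mutual distances at least $\zeta_1=\delta^{2d+3}$.

(iii) If $y,y'$ are endpoints, possibly equal, and $\{y,y'\}\ne\{y_j^+,y_j^-\}$, then $\operatorname{dist}(x_j,[y,y'])\ge\zeta_2=\delta^{6d+5}$.

*Proof.* Let $(z_j,w_j)$ enumerate the product of a $\delta$-net of $\{\rho\ge2\delta\}$ and a $\delta$-net of $S$. We can arrange $N\le C\delta^{1-2d}\le\delta^{-2d}$.

Choose the $v_j$ successively, with $|v_j-w_j|\le\delta$. By Lemma 1(a), the directions $v$ for which one of $b(z_j,\pm v)$ lies within $\zeta_1$ of an earlier endpoint have measure at most $CN(\zeta_1/\delta)^{d-1}\le C\delta^d$. The available cap has measure at least $\delta^{d-1}/C$, so these directions can be avoided. The two ends of one chord are at least $4\delta$ apart.

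We will choose $x_j$ in $J_j=\{z_j+\xi v_j:|\xi|\le\delta\}$. Any such choice gives $\rho(x_j)\ge\delta$, (i) and (ii). It also gives (iii) when $y=y'$.

Let $y\ne y'$ be as in (iii). We may assume $y\notin\{y_j^+,y_j^-\}$. Suppose that two points $x,x''\in J_j$, at distance $h\in(0,2\delta]$, both lie within $\zeta_2$ of $[y,y']$. The component of $v_j$ orthogonal to $y-y'$ is then at most $2\zeta_2/h$. That of $\omega(x,y)$ is at most $\zeta_2/\delta\le2\zeta_2/h$. Hence $|\omega(x,y)\mp v_j|\le C\zeta_2/h$ for one choice of sign. By (ii) and Lemma 1(b),
$$\zeta_1\le|y-y_j^\pm|\le C\zeta_2/h .$$
So each segment $[y,y']$ excludes a subset of $J_j$ of length at most $C\zeta_2/\zeta_1$. The total excluded length is at most $CN^2\zeta_2/\zeta_1\le C\delta^2<2\delta$. A suitable $x_j$ therefore exists. ∎

### 4.2 A pattern that samples the ballistic term

**Lemma 5.** Let $\delta$ be small, $r=\delta^{6d+6}$ and $\lambda\ge r^{-2}$. There are a function $\gamma$ on $\partial\Omega$, points $x_j'\in\Omega$ and numbers $c_j$ with
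$$|\gamma|\le1,\qquad\operatorname{Lip}\gamma\le C\lambda/\delta,\qquad t(x_j,x_j')\le C/(\lambda\delta),\qquad c_j\ge r^{d-1}/C,$$
such that every even $\mu\in Z$ satisfies
$$\big|B_\mu(\gamma,\gamma)(x_j)-B_\mu(\gamma,\gamma)(x_j')-c_j\,\mu(x_j,v_j)\big|\le Cc_jr^\alpha\|\mu\|_Z\qquad(1\le j\le N).$$

*Proof.* Choose unit vectors $\mathbf e_j\perp v_j$ and put
$$\Gamma_j(z)=\Big(1-\frac{|z-(z\cdot v_j)v_j|}{r\,|z\cdot v_j|}\Big)_+\cos\Big(\lambda\,\frac{z\cdot\mathbf e_j}{z\cdot v_j}\Big),$$
with $\Gamma_j=0$ where $z\cdot v_j=0$. This function is even and homogeneous of degree zero. Its Lipschitz constant on $S$ is at most $C\lambda$.

Set $\gamma_j(y)=\Gamma_j(y-x_j)$ and $\gamma=\sum_j\gamma_j$. By Lemma 1(b), $\gamma_j$ is supported within $Cr$ of $\{y_j^+,y_j^-\}$. By Lemma 4(ii) these supports are disjoint. The bounds on $\gamma$ now follow from Lemma 1(a).

Let $\tau_\pm=\tau(x_j,\pm v_j)\ge\delta$, and define
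$$x_j'=x_j+h\mathbf e_j,\qquad\text{where}\quad\lambda h\,(\tau_+^{-1}+\tau_-^{-1})=\pi .$$
Then $h\le\pi D/\lambda$, so $t(x_j,x_j')\le C/(\lambda\delta)\le r$. Set
$$c_j=B_1(\gamma,\gamma)(x_j)-B_1(\gamma,\gamma)(x_j').$$

Let $x\in\{x_j,x_j'\}$, and suppose $\gamma(b(x,v))\gamma(b(x,-v))\ne0$. The two points $b(x,\pm v)$ lie within $Cr$ of two endpoints $y,y'$. So $\operatorname{dist}(x_j,[y,y'])\le Cr<\zeta_2$, and Lemma 4(iii) forces $\{y,y'\}=\{y_j^+,y_j^-\}$. Thus only $\gamma_j$ contributes, and Lemma 1(a) shows that $v$ is within $Cr$ of $v_j$ or $-v_j$. These directions have measure at most $Cr^{d-1}$, and on them $|\mu(x,v)-\mu(x_j,v_j)|\le Cr^\alpha\|\mu\|_Z$. The left side of the asserted inequality is therefore at most $Cr^{d-1+\alpha}\|\mu\|_Z$.

It remains to bound $c_j$ from below. Since $\Gamma_j$ is even and $\lambda r\ge1$,
$$B_1(\gamma,\gamma)(x_j)=\int_S\Gamma_j^2\,dv\ge r^{d-1}/C .$$
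Consider a contributing chord through $x_j'$ with direction $v$. At either end $y$, the phase of the cosine is
$$\lambda\frac{(y-x_j)\cdot\mathbf e_j}{(y-x_j)\cdot v_j}=\lambda\frac{v\cdot\mathbf e_j}{v\cdot v_j}+\frac{\lambda h}{(y-x_j)\cdot v_j}.$$
At the two ends, $(y-x_j)\cdot v_j=\pm\tau_\pm(1+O(r/\delta))$. So the two phases differ by $\pi+O(r/\delta)$, and the product of the cosines is at most $Cr/\delta$. The cutoff factors lie in $[0,1]$, so $B_1(\gamma,\gamma)(x_j')\le Cr^d/\delta$. For small $\delta$ this gives $c_j\ge r^{d-1}/C$. ∎

### 4.3 The illumination

Let $\nu$ be the midpoint of $(\beta,\alpha/2)$. Fix an integer $n$ with
$$n\ge12d+12,\qquad n(\nu-\beta)\ge2,\qquad n(\alpha-2\nu)\ge6d^2 .$$
For small $\delta_1$ put
$$\delta_{k+1}=\delta_k^{\,n+1},\qquad\lambda_k=\delta_k^{-n},\qquad\epsilon_k=\delta_k^{\,n\nu}.$$
Let $\gamma^{(k)}$ be the pattern of Lemma 5 for $(\delta_k,\lambda_k)$, and define
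$$g=g_0+\sum_{k\ge1}\epsilon_k\gamma^{(k)}.\tag{6}$$
Interpolation gives $\|\epsilon_k\gamma^{(k)}\|_{C^\beta}\le C\delta_k^{\,n\nu-(n+1)\beta}\le C\delta_k$. Fix $\delta_1$ so small that $g>0$ and $\|g-g_0\|_{C^\beta}<\varepsilon_0$. From now on, constants may depend on $g$ and $M$, but not on $k$ or $j$.

### 4.4 Recovery of $m$

Fix $k$, drop it from the notation, and write $g=g_-+\epsilon\gamma+g_+$. Here $g_-$ consists of $g_0$ and the earlier terms of (6), and $g_+$ consists of the later terms. Then
$$\|g_-\|_{C^\alpha}\le C+C\sum_{i<k}\delta_i^{-(n+1)}\le C\delta^{-1},\qquad\|g_+\|_\infty\le C\delta^{\,n\nu(n+1)}\le C\delta^n .$$
By (3),
$$H=-\epsilon^2B_m(\gamma,\gamma)+\big(R-B_m(g_-+2\epsilon\gamma,\,g_-)\big)-B_m(g_+,\,2g-g_+).$$
By Lemmas 2 and 3(i), the term in parentheses has $C_*^\alpha$ norm at most $C\delta^{-1}$. Since $t(x_j,x_j')\le C\delta^{n-1}$, its values at $x_j$ and $x_j'$ differ by $O(\delta^{n\alpha-2})$. The last term is uniformly $O(\delta^n)$. Lemma 5 now gives
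$$H(x_j')-H(x_j)=\epsilon^2c_j\big(m(x_j,v_j)+O(r^\alpha)\big)+O(\delta^{n\alpha-2}).$$
Moreover $\epsilon^2c_j\ge\delta^{2n\nu+6d^2-6}/C\ge\delta^{n\alpha-6}/C$. Hence
$$m(x_j,v_j)=\frac{H(x_j')-H(x_j)}{\epsilon_k^2\,c_j}+O(\delta_k^\alpha).\tag{7}$$
The points and the denominator in (7) do not depend on the medium. Point values are meaningful because $H$ is continuous in $\Omega$, by (3).

Take two media and let $E=\|H_1-H_2\|_\infty$. By (7), Lemma 4(i) and $\|m_i\|_Z\le C$, for all $(x,v)$ and all $k$,
$$|m_1-m_2|(x,v)\le C(\delta_k/\rho(x))^\alpha+C\delta_k^{-n}E .$$
(When $\rho(x)<4\delta_k$, this holds simply because $m_1,m_2$ are bounded.)

If $0<E\le\delta_2$, take the largest $k$ with $\delta_{k+1}\ge E$. Then $\delta_k^{-n}E\le\delta_k$ and $\delta_k^{(n+1)^2}=\delta_{k+2}<E$. Therefore
$$|m_1-m_2|(x,v)\le C(\Delta/\rho(x))^\alpha,\qquad\Delta=E^{1/(n+1)^2}.\tag{8}$$
For $E=0$, (8) follows by letting $k\to\infty$. For $E>\delta_2$ it holds after enlarging $C$.

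### 4.5 Recovery of $\sigma$

Let $x,z\in\Omega$, let $v$ be the direction of a line through both, and let $v_z$ be as in Lemma 1(e). Since $X\sigma(x,v)=X\sigma(z,v)$,
$$\sigma(x)=\frac{m(x,v)\,m(z,v_z)}{m(z,v)}\,e^{X\sigma(z,v_z)},\qquad0\le X\sigma(z,v_z)\le C\sqrt{\rho(z)}.\tag{9}$$
Letting $z\to\partial\Omega$ recovers $\sigma$ from $m$. This settles the case $E=0$.

For the estimates we may assume that $E>0$ is small. Take $\rho(z)=\sqrt\Delta$. The functions $m_i$ are bounded above and below by positive constants, so (8) and (9) give
$$|\sigma_1-\sigma_2|(x)\le C\big((\Delta/\rho(x))^\alpha+\Delta^{\alpha/2}+\Delta^{1/4}\big)\le C\Delta^{\alpha/4}\rho(x)^{-\alpha}.$$
This is the first estimate, with $\theta=\alpha/(4(n+1)^2)$.

For $h\le r_0$, every point of $\Omega$ is within $h$ of a point where $\rho\ge h$. If $\|\sigma_1-\sigma_2\|_{C^\alpha(\overline\Omega)}\le M$, it follows that $\|\sigma_1-\sigma_2\|_\infty\le Mh^\alpha+CE^\theta h^{-\alpha}$. Taking $h^\alpha=E^{\theta/2}$ gives the second estimate. ∎

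**Remark 1.** One *continuous* illumination gives uniqueness for all Hölder exponents at once. In (6), take $\delta_k=\delta_1/k$, $r_k=\delta_k^{6d+6}$, $\epsilon_1$ small, and $\epsilon_{k+1}=\epsilon_k^2r_k^d$. Choose $\lambda_k\ge r_k^{-2}$ so large that $(1+\operatorname{Lip}g_-)(\lambda_k\delta_k)^{-1/k}\le\epsilon_{k+1}$. For any $\alpha$ and all $k\ge1/\alpha$, both additive errors in §4.4 are then $O(\epsilon_{k+1})=O(r_k\epsilon_k^2c_j)$. So (7) holds for these $k$, and (9) determines $\sigma$.

## 5. Proof of Theorem 2

We show that a very opaque homogeneous medium has the same $H$ as a nearly transparent medium whose absorption is concentrated near the boundary.

Since $H$ is quadratic in $g$, we may assume $1\le g\le G$. With $\sigma_s$ and $p$ fixed, write (3) as
$$H[\sigma]=-\sigma\psi[\sigma]+R[\sigma],\qquad\psi[\sigma]=B_{\exp(-X\sigma)}(g,g).$$
For a large constant $\Lambda$ put $w=\Lambda\psi[\Lambda]$. This function does not depend on the scattering, and $w\in C_*^\alpha$ by Lemmas 2 and 3(ii). The equation $H[wf]=H[\Lambda]$ is equivalent to
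$$f=\Phi(f):=\frac{1+(R[wf]-R[\Lambda])/w}{\psi[wf]}.\tag{10}$$
In Steps 1 and 2, only constants written $C_\Lambda$ depend on $\Lambda$.

*Step 1: bounds on $w$.* Each $x\in\Omega$ lies in a ball of radius $r_0$ contained in $\Omega$. Write $x=o+h\mathbf e$, where $o$ is the center, $|\mathbf e|=1$ and $0\le h<r_0$. Then
$$L(x,v)\ge2\sqrt{r_0^2-h^2+h^2(\mathbf e\cdot v)^2}\ge2r_0|\mathbf e\cdot v| .$$
Also $L\ge2\rho(x)$, so $L\ge\rho(x)+r_0|\mathbf e\cdot v|$. Since $\int_Se^{-\Lambda r_0|\mathbf e\cdot v|}\,dv\le C/\Lambda$, we obtain
$$\Lambda e^{-\Lambda D}\le w\le C_1e^{-\Lambda\rho}.\tag{11}$$
By (2), $Xw\le2C_1\int_0^\infty e^{-\Lambda c_0\xi^2}d\xi\le C\Lambda^{-1/2}$.

*Step 2: a Hölder bound.* We claim that for $0\le f\le3$,
$$[X(wf)]_Y\le C_\Lambda+C\Lambda^{-(1-\alpha)/2}[f]_\alpha.\tag{12}$$
Fix $y\in\partial\Omega$ and $x,x'\in\Omega$. We must compare the integrals of $wf$ along the rays from $y$ in the directions $v=-\omega(x,y)$ and $v'=-\omega(x',y)$. Here $|v-v'|\le2t$. Let $\ell$ be the length of the shorter ray. For $z=y+\xi v$ and $z'=y+\xi v'$ with $0<\xi<\ell$, use
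$$|(wf)(z)-(wf)(z')|\le w(z)|f(z)-f(z')|+3|w(z)-w(z')| .$$
By Lemma 1(b),(c), the second term and the remaining part of the longer ray contribute at most $C_\Lambda t^\alpha$. By (2), (11) and Lemma 1(c), the first term contributes at most
$$C[f]_\alpha t^\alpha\int_0^\ell e^{-\Lambda c_0\xi(\ell-\xi)}(\ell-\xi)^{-\alpha}d\xi\le2C[f]_\alpha t^\alpha\int_0^\infty e^{-\Lambda c_0\xi^2}\xi^{-\alpha}d\xi .$$
This proves (12).

*Step 3: a fixed point.* Fix $\Lambda>3C_1$ so large that, for some $A_0$ and all $f\in C^\alpha_*$ with $0\le f\le3$,
$$\tfrac12\le\psi[wf]\le G^2,\qquad\big[1/\psi[wf]\big]_\alpha\le A_0+\tfrac14[f]_\alpha .$$
This is possible by Step 1, (12) and Lemma 3(ii), because $\|e^{-X(wf)}\|_Y\le1+[X(wf)]_Y$. Put $A=3A_0+2$ and
$$\mathcal F=\{f:\ (2G^2)^{-1}\le f\le3,\ [f]_\alpha\le A\}.$$

Take $\kappa\le\min\big(1,\Lambda e^{-\Lambda D}/(4G^2)\big)$. For $f\in\mathcal F$ we then have $wf\ge2\kappa$, so $(wf,\sigma_s,p)$ is a medium. The norms $\|wf\|_\alpha$ are bounded on $\mathcal F$, and $1/w\in C^\alpha_*$. By Lemma 2 we can therefore decrease $\kappa$ so that
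$$\|(R[wf]-R[\Lambda])/w\|_\alpha\le\tfrac12\qquad(f\in\mathcal F).$$
Then $(2G^2)^{-1}\le\Phi(f)\le3$ and $[\Phi(f)]_\alpha\le\frac32(A_0+A/4)+1\le A$. Thus $\Phi$ maps $\mathcal F$ into itself.

The set $\mathcal F$ is convex. By Arzelà–Ascoli, it is compact for locally uniform convergence in $\Omega$. If $f_i\to f$ in $\mathcal F$, dominated convergence in the series for $U$ gives $\Phi(f_i)\to\Phi(f)$ pointwise. The convergence is locally uniform because $\Phi(f_i)\in\mathcal F$. The Schauder–Tychonoff theorem now gives a solution $f\in\mathcal F$ of (10).

Finally, $2\kappa\le wf\le3C_1<\Lambda$. The required coefficients are $\sigma_{f,1}=\Lambda-\sigma_a-\sigma_s$ and $\sigma_{f,2}=wf-\sigma_a-\sigma_s$. ∎

**Remark 2.** Suppose only that $g$ is measurable with $1\le g\le G$, and take $\sigma_s=0$. For bounded continuous $\sigma\ge0$, the function $\psi[\sigma]$ is continuous in $\Omega$. To see this, approximate $g$ in $L^1$ by continuous functions with the same bounds, and note that $P(x,y)$ is bounded for $x$ in compact sets.

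Step 1 is unchanged. For large $\Lambda$, the map $f\mapsto1/\psi[wf]$ preserves $\{f\in C(\Omega):G^{-2}\le f\le2\}$. It is a contraction in the supremum norm, with constant at most $4G^2\sup Xw<1$. Its fixed point gives two distinct continuous attenuations with the same $H$. Hence no bounded $g\ge1$ satisfies Theorem 3.

## 6. Proof of Theorem 3

For $f\ge0$ on $\partial\Omega$, write $Pf=\langle f^\sharp\rangle$ and $\mathcal N(f)=\sup_{\Omega\times S}X(Pf)$.

### 6.1 The illumination and the weight

Let $(x_k,v_k)_{k\ge1}$ be dense in $\Omega\times S$. We construct continuous functions $f_k\ge0$ on $\partial\Omega$, and balls $O_k\subset\Omega$ centered at $x_k$ of radius at most $1/k$. Put $g_0=1$ and $g_k=1+f_1+\dots+f_k$. We require:

(A) The convex hull $\Sigma_k$ of $\operatorname{supp}f_k$ has volume at most $2^{-k}|O_i|$ for every $i<k$.

(B) $\|f_k\|_{L^{2-1/k}}\le2^{-k}$, $\mathcal N(f_k)\le2^{-k}$, and $\|g_{k-1}\|_\infty Pf_k\le2^{-k}$ on $\{\rho\ge1/k\}$.

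(C) For $x\in O_k$ we have $B_1(f_k,f_k)(x)>k\|g_{k-1}\|_\infty^2$, and $f_k^\sharp(x,v)=0$ unless $v$ is within $1/k$ of $v_k$ or $-v_k$.

Suppose the first $k-1$ steps are done. Choose a continuous even function $\chi:S\to[0,1]$, not identically zero, supported in caps of radius $r\le1/(2k)$ about $\pm v_k$. Choose a continuous $1$-periodic function $\phi\ge0$. Put
$$f_k(y)=\chi(\omega)\,\phi(\lambda|\omega\cdot v_k|),\qquad\omega=\omega(x_k,y).$$
By Lemma 1(b), $\Sigma_k$ lies within $Cr$ of a chord. Fix $r$ so small that (A) holds, and fix $\chi$.

The image of surface measure under $y\mapsto|\omega\cdot v_k|$ is absolutely continuous. By the Riemann–Lebesgue lemma for periodic functions, for each $q\ge1$,
$$f_k^q\longrightarrow\chi(\omega)^q\int_0^1\phi^q\quad\text{weak-* in }L^\infty(\partial\Omega)\text{ as }\lambda\to\infty .$$
By Lemma 1(d), $Pf_k$ then converges locally uniformly to a function bounded by $\int_0^1\phi$. Also $Pf_k\le\max\phi$, so Lemma 1(e) gives $\limsup_{\lambda\to\infty}\mathcal N(f_k)\le D\int_0^1\phi$. By evenness,
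$$B_1(f_k,f_k)(x_k)=P(f_k^2)(x_k)\longrightarrow\int_S\chi^2\,dv\int_0^1\phi^2 .$$

Taking $\phi$ to be a tall narrow bump, we can make $\|\phi\|_{L^{2-1/k}(0,1)}$ arbitrarily small and $\|\phi\|_{L^2(0,1)}$ arbitrarily large. Choosing first $\phi$ and then $\lambda$, we obtain (B), and the inequality in (C) at $x_k$. By continuity and Lemma 1(a), (C) holds on a small ball $O_k$. This completes the induction.

Define
$$g=1+\sum_{k\ge1}f_k,\qquad W=B_1(g,g)+(Pg)^2 .$$
By (B), $g\in L^q$ for all $1\le q<2$, $\mathcal N(g)\le D+1$, and $Pg$ is locally bounded in $\Omega$.

Parametrize $\Omega\times S$ by $x=y-\xi v$ with $y=b(x,v)$, so that $dx\,dv=\mathbf n(y)\cdot v\,d\xi\,dy\,dv$. This gives
$$\int_\Omega(Pg)^2\le\|g\|_{L^1}\,\mathcal N(g),\qquad\int_\Omega B_1(g,g)\le C\iint_{\partial\Omega\times\partial\Omega}\frac{g(y)g(y')}{|y-y'|^{d-2}}\,dy\,dy' .$$
For the second bound we replaced $v$ by the other end $y'$ of the chord. The kernel is uniformly in $L^{q_1}(dy')$ for some $q_1>1$. By Young's inequality, the double integral is at most $C\|g\|_{L^q}^2$, where $2/q+1/q_1=2$ and so $q<2$. Thus $W\in L^1(\Omega)$.

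### 6.2 Parts 1 and 3

We have $|K(ag^\sharp)|\le M^2Pg$, so $|T(ag^\sharp)|\le M^2\mathcal N(g)$. Hence $V=(1-T)^{-1}T(ag^\sharp)$ is bounded, and (3) holds wherever $W<\infty$. Since $Pg\ge1$, we also get $|Q|\le CPg$. Therefore
$$|R|\le C(Pg)^2,\qquad|H|\le CW.\tag{13}$$
This proves part 1.

Put $h=\sigma_1-\sigma_2$, and suppose the two media have the same scattering. Then $a$, $m$ and the exponential factor in $T$ differ between the media by at most $C\|h\|_\infty$. The same bound holds for $T(ag^\sharp)$ in the supremum norm, and for $T$ and $(1-T)^{-1}$ as operators on bounded functions. Thus
$$|V_1-V_2|\le C\|h\|_\infty,\qquad|Q_1-Q_2|\le C\|h\|_\infty Pg .$$
Now (3) gives $|H_1-H_2|\le C\|h\|_\infty W$, which is part 3.

### 6.3 Part 2

Now let the two scatterings be arbitrary, and let $h=\sigma_1-\sigma_2$ be continuous. Then $Xh$ is continuous on $\Omega\times S$. Put $E=\|(H_1-H_2)/W\|_{L^\infty}$.

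Fix $(x,v)$, and let $k\to\infty$ along a subsequence with $(x_k,v_k)\to(x,v)$. By (A), the set $O_k\setminus\bigcup_{i>k}\Sigma_i$ has positive measure. Choose a point $z_k$ in it where $W<\infty$ and $|H_1-H_2|\le EW$. Then $z_k\to x$, and $\rho(z_k)\ge1/k$ for large $k$.

Put $A_k=B_1(f_k,f_k)(z_k)$. Since $z_k\notin\Sigma_i$, we have $B_1(f_i,f_i)(z_k)=0$ for $i>k$. By (B) and (C), at the point $z_k$,
$$0\le B_1(g,g)-A_k=B_1(g_{k-1},g_{k-1})+2\sum_{i\ge k}B_1(g_{i-1},f_i)\le\|g_{k-1}\|_\infty^2+2\le\frac{3A_k}{k}.$$
Also $A_k\to\infty$, while $Pg(z_k)$ stays bounded. By (3) and (13), for $i=1,2$,
$$\frac{H_i(z_k)}{W(z_k)}=-\int_Sm_i(z_k,v')\,d\pi_k(v')+o(1),$$
where $d\pi_k=A_k^{-1}f_k(b(z_k,v'))f_k(b(z_k,-v'))\,dv'$ is a probability measure.

By (C), $Xh(z_k,v')\to Xh(x,v)$ uniformly on the support of $\pi_k$. Since
$$m_1-m_2=e^{-X\sigma_1}\big(h-\sigma_2(e^{Xh}-1)\big),\qquad e^{-X\sigma_1}\ge e^{-MD},$$
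we obtain
$$\limsup_k\big|h(x)-\sigma_2(z_k)\big(e^{Xh(x,v)}-1\big)\big|\le e^{MD}E .$$
Here $M^{-1}\le\sigma_2\le M$ and $|Xh|\le MD$. So for every $(x,v)$,
$$|h(x)|\le C\big(E+|Xh(x,v)|\big),\qquad|Xh(x,v)|\le C\big(E+|h(x)|\big).\tag{14}$$

Let $x,z\in\Omega$, and let $v$ be the direction of a line through both, so that $Xh(x,v)=Xh(z,v)$. Apply (14) at $(x,v)$, then at $(z,v)$, then at $(z,v_z)$. With Lemma 1(e), and enlarging $C$ at each step,
$$|h(x)|\le C\big(E+|h(z)|\big)\le C\big(E+|Xh(z,v_z)|\big)\le C\big(E+\sqrt{\rho(z)}\big).$$
Letting $z\to\partial\Omega$ proves part 2. ∎

The proof of (14) uses the data only near $x$. If $h$ is supported in a compact subset of $\Omega$, as in [1], we may take $z$ just outside that set. Data on any neighborhood of the set then suffice. So the term $\delta^\alpha$ is also removed from the interior form of (1).
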